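# Nested chaotic attractors of a switching dynamical system and the widening law of their basins

Claude

*Autonomous unpublished manuscript*

## Abstract

A switching system in $\mathbb R^3$ whose equilibria are saddle-foci of type I is studied analytically. Ontañón-García and Campos-Cantón observed numerically that it passes from two to three coexisting attractors when a parameter $\delta$ separates its symmetric equilibria. For their matrix, it is proved here that every sufficiently dominant gap between equilibria carries an attractor with a double-scroll horseshoe.

It follows that their system has two chaotic attractors for $\delta\ge1$. For $\delta\ge25$ it has a third, hidden attractor, which is chaotic for $\delta\ge50$. With the same matrix, $2^n$ equilibria give $2^n-1$ chaotic attractors, and a Cantor set of equilibria gives infinitely many hidden ones in a bounded region. The widening of the basins is also determined. In a region of diameter of order $\delta$, the hidden basin has volume of order $\delta^3$. The other two have volume of order $\delta^{1/\lambda}$, where $-\lambda\approx-1.204$ is the stable eigenvalue.

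## 1. Introduction

Piecewise linear (PWL) switching systems combine linear motion with a discrete rule that selects the active equilibrium. In the *unstable dissipative systems* (UDS) of type I, each equilibrium has one contracting direction and a plane of outward spirals, and suitable rules produce multiscroll attractors [2]. A basic example is the relay equation of Elwakil, Salama and Kennedy [3]. Proofs of chaos for PWL double scrolls go back to Chua, Komuro and Matsumoto [4], who used homoclinic orbits at selected parameter values.

When several attractors coexist, the outcome depends on the initial state, and the size of each basin becomes important. An attractor is *hidden* if its basin avoids a neighbourhood of every equilibrium, and *self-excited* otherwise [5]. Ontañón-García and Campos-Cantón [1] considered a UDS with two symmetric pairs of equilibria, separated by a parameter $\delta$. Their simulations show two double scrolls for $\delta=1,3,5,15$, a third and larger one for $\delta=55$, and basins that widen with $\delta$.

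Multistability of UDS was explored further in [6]. The closest works are those of Escalante-González and Campos. They related the large attractor, which they identify as hidden, to the breaking of heteroclinic-like orbits [7], and they constructed systems with nested hidden and self-excited double scrolls [8]. The idea of nesting double scrolls is theirs. Infinite nested families have also been obtained from self-similar nonlinearities, under the name of matryoshka multistability [9, 10]. To the best of the author's knowledge, the chaotic attractors of all these flows were exhibited by simulation. Computer-assisted proofs for a scale-invariant planar map appear in [11].

In this work the nested attractors are proved to exist for the matrix of [1] itself, with explicit thresholds that include $\delta=55$. The result extends to any depth of nesting, with a bounded monotone control and without assuming scale invariance. The orders of growth of the basins are obtained as well. No simulation is used, and every decimal below is a value of, or a bound for, an elementary expression.

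The article is organized as follows. Section 2 introduces the systems and their modal coordinates. Section 3 constructs the attractor and the horseshoe associated with one gap. Section 4 treats multistability and the widening of the basins, and Section 5 gives the conclusions.

## 2. UDS theory and modal coordinates

Consider the system of [1],

$$
\dot{\mathbf X}=\mathbf A\mathbf X+\begin{pmatrix}0\\0\\B_c(x_1)\end{pmatrix},\qquad
\mathbf A=\begin{pmatrix}0&1&0\\0&0&1\\-1.5&-1&-1\end{pmatrix}. \tag{1}
$$

The eigenvalues of $\mathbf A$ are $-\lambda$ and $\alpha\pm i\omega$, where $1.2040946<\lambda<1.2040947$, $\lambda-2\alpha=1$ and $\alpha^2+\omega^2=1.5/\lambda$.

Given a compact set $E\subset\mathbb R$, let $b_E(x_1)$ be the point of $E$ nearest to $x_1$. The discrete control mode (DCM) is $B_c=\frac32b_E$. It is bounded and nondecreasing, and the equilibria are the points of $E\times\{(0,0)\}$. The DCM of [1] corresponds to

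$$
E=\{\pm H\pm\tfrac13\},\qquad H=(2\delta+1)/3. \tag{2}
$$

Solutions are taken in the sense of Filippov: at a jump, the control may take any value between its one-sided limits. The following facts from [12, §7] are used.

- Solutions exist for all time.
- Solutions with initial points in a compact set form a compact family on each bounded time interval.
- Uniform limits of solutions of mollified equations are solutions.

Uniqueness is not assumed.

An *attractor* is a compact invariant set that uniformly attracts all solutions from one of its neighbourhoods. Its *basin* is the open set of points all of whose solutions tend to it. The attractor is called *chaotic* if it contains a compact invariant set on which solutions are unique and the flow has positive topological entropy.

As in [7], the word "hidden" refers to the equilibria above. The points where the commutation planes meet the $x_1$ axis are stationary for Filippov's inclusion, but the vector field does not vanish there, and they are not counted as equilibria.

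**Definition.** A pair $(m,h)$ with $h>0$ is an *$\varepsilon$-gap* if

$$
|b_E(x_1)-m-h\operatorname{sgn}(x_1-m)|\le\varepsilon h\qquad\text{for }0<|x_1-m|<3h .
$$

The slab $|x_1-m|<3h$ is its *window*.

Fix an $\varepsilon$-gap with $\varepsilon\le1/50$, and put $x=(x_1-m)/h$ and $b=(b_E-m)/h$. From now on time is multiplied by $\omega$, unless stated otherwise. Define

$$
\gamma=\frac\alpha\omega,\quad \nu=\frac\lambda\omega,\quad p=\gamma+i,\quad
c=\frac{i\nu\bar p}{p+\nu},\quad k=\frac{|p|^2}{|p+\nu|^2}=1-\operatorname{Re}c,
$$

together with $a=1-2k$, $\beta=-2\operatorname{Im}c$ and $q=e^{-\pi\gamma}$. Their values are listed in Table 1.

| Constant | Value | Constant | Value |
|---|---|---|---|
| $\omega$ | 1.111457 | $a$ | 0.152938 |
| $\gamma$ | 0.091814 | $\beta$ | 0.811807 |
| $\nu$ | 1.083348 | $\lvert c\rvert$ | 0.705035 |
| $k$ | 0.423531 | $\lvert p\rvert$ | 1.004206 |
| $q$ | 0.749430 | $\lvert pc\rvert$ | 0.708000 |

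*Table 1. Constants of the linear operator, to within $10^{-6}$.*

In the coordinates

$$
z=x+\frac{\ddot x-2\gamma\dot x}{|p|^2}\in\mathbb R,\qquad
\zeta=cx+\frac{\ddot x+(\nu-\bar p)\dot x}{i(p+\nu)}\in\mathbb C, \tag{3}
$$

system (1) becomes

$$
\dot z=-\nu(z-b),\qquad \dot\zeta=p(\zeta-cb),\qquad x=kz+\operatorname{Re}\zeta .
$$

On the side $\sigma=\pm1$ of the plane $x=0$, put $y=\sigma x$, $s=k(\sigma z-1)$, $\xi=\sigma\zeta-c$ and $\mu=\sigma b-1$. Then

$$
\dot s=-\nu(s-k\mu),\quad \dot\xi=p(\xi-c\mu),\quad
y=1+s+\operatorname{Re}\xi,\quad \dot y=-\nu s+\operatorname{Re}(p\xi), \tag{4}
$$

with $|\mu|\le\varepsilon$ while $0<y<3$. Thus all the finer structure of $E$ enters as a bounded disturbance $\mu$.

**Lemma 1.** *If $|\mu|\le\varepsilon$, then $\xi(t)=e^{pt}(\xi(0)+d(t))$, where $|d(t)|\le5.66\,\varepsilon(1-q^N)$ for $0\le t\le N\pi$ and $N\in\mathbb N$.*

*Proof.* We have $d(t)=-pc\int_0^te^{-p\tau}\mu\,d\tau$. For some $\varphi$, the modulus of the integral equals $\int_0^te^{-\gamma\tau}\cos(\tau+\varphi)\mu\,d\tau$. The interval $[j\pi,(j+1)\pi]$ contributes at most $2\varepsilon q^j$, and $2|pc|/(1-q)<5.66$. ∎

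A point of the plane $y=0$ can be written as $s=-\eta$ and $\xi=\xi^-(u,\eta)$. Seen from the opposite side, the same point has $s=\eta-2k$ and $\xi=\xi^+(u,\eta)$, where

$$
\xi^-=-1+\eta+iu,\qquad \xi^+=-(a+\eta)+i(\beta-u). \tag{5}
$$

On the first side, $\dot y=(\nu+\gamma)\eta-\gamma-u$.

Inside the window $|b|\le1.02$. Hence the bound $|z|\le1.03$ is preserved there, and it becomes strict for $t>0$. It gives $-0.86\le s\le0.0128$. For both sides, it follows that

$$
|\xi|\ge0.14\ \text{ if }x=0,\qquad\qquad |\xi|\le1.02\ \text{ if }x=\dot x=0. \tag{6}
$$

The first bound holds because $\operatorname{Re}\xi=-1-s$. For the second, $|\xi|$ is convex in $\eta$ along the line $\dot y=0$, and its values at $\eta=-0.0128$ and $\eta=0.86$ are below $1.02$.

The first bound in (6) is what allows nesting. A trajectory that crosses the central plane cannot land near the stable line of the cluster of equilibria on the other side.

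## 3. Double-scroll switching systems

Define the compact sets

$$
\begin{aligned}
Q&=\{|z|\le1.03,\ \ |\sigma\zeta-c|\le1.1\text{ for some }\sigma\text{ with }\sigma x\ge0\},\\
\Sigma&=\{x=0,\ |z|\le1.03,\ \ |\sigma\zeta-c|\le1.096\text{ for each }\sigma\text{ with }\sigma\dot x\ge0\}.
\end{aligned}
$$

Then $\Sigma\subset Q$. By (6), $\Sigma$ contains every point of the plane with $|z|\le1.03$ that lies close enough to the line $\dot x=0$. An *excursion* is a maximal time interval on which $x\ne0$.

**Lemma 2.** *Suppose that $|z(0)|\le1.03$, $|\xi(0)|\le1.1$, $y(0)\ge0$ and $y>0$ on $(0,t_1)$. Then $|\xi|<1.936$ and $y<2.95$ on $[0,t_1]$. If also $y(t_1)=0$ and $\dot y(t_1)\le0$, then the endpoint lies in $\Sigma$.*

*Proof.* By continuity it suffices to prove the bounds while $y<3$. Given $t$, let $t-\tau$ be the last time up to $t$ at which $|\xi|\le1.1$. After that time, (4) gives

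$$
\frac{d|\xi|}{dt}\le\gamma(|\xi|+0.155),\qquad \frac{d\arg\xi}{dt}\ge0.987 .
$$

The condition $y\ge0$ also gives $\cos\arg\xi\ge-1.0128/1.1>-\cos0.4$. Hence $\tau\le(2\pi-0.8)/0.987<5.56$, and

$$
|\xi(t)|\le1.255\,e^{\gamma\tau}-0.155<1.936. \tag{7}
$$

It follows that $y\le1.0128+|\xi|<2.95$.

Now take $t=t_1$ and write the endpoint as in (5). If $\dot y=0$, apply (6). If $\dot y<0$, it is enough to show that $|\xi^+|^2<1.2$. There are three cases.

- Suppose $u\le\beta$. Decreasing $u$ until $\dot y=0$ increases $|\xi^+|$, so $|\xi^+|\le1.02$ by (6).
- Suppose $u>\beta$ and $\tau\le1$. Then $u\le1.221$ by (7), so $|\xi^+|^2\le1.013^2+0.41^2<1.2$.
- Suppose $u>\beta$ and $\tau\ge1$. Then $\eta\le0.86e^{-\nu}+k\varepsilon(1-e^{-\nu})<0.297$. Hence $u^2\le1.936^2-0.703^2<1.804^2$, and $|\xi^+|^2\le0.45^2+0.993^2<1.2$. ∎

**Theorem 1.** *For an $\varepsilon$-gap with $\varepsilon\le1/50$, no solution starting in $Q$ leaves $|x|<2.95$. There is an attractor $\mathcal A$ in this slab with the following properties.*

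*a) Every solution that tends to $\mathcal A$ meets the plane $x=0$ at arbitrarily large times.*

*b) A solution starting in $Q$ tends to $\mathcal A$ if it meets that plane at a positive time. This always happens if $|\xi(0)|>5.66\,\varepsilon$.*

*Proof.* Take a solution starting in $Q$. Let $t^*$ be the supremum of the times up to which $|x|<3$ and the state lies in $\Sigma$ at every zero of $x$. By Lemma 2 and (6), $t^*>0$. Every excursion that begins before $t^*$ satisfies the hypotheses of Lemma 2. Suppose that $t^*$ is finite.

- If $x(t^*)\ne0$, then $|x(t^*)|<2.95$ by the lemma.
- If $x(t^*)=0$ and $\dot x(t^*)\ne0$, this zero is isolated, and the lemma puts it in $\Sigma$.
- If $x(t^*)=\dot x(t^*)=0$, all nearby zeros lie in $\Sigma$ by (6).

In each case $t^*$ could be increased. Hence $t^*=\infty$, and $|x|<2.95$ for all $t\ge0$. The argument allows the zeros to accumulate.

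Until the next zero, Lemma 1 gives $|\xi(t)|\ge e^{\gamma t}(|\xi(0)|-5.66\varepsilon)$, while $|\xi|<1.936$. So a zero must occur if $|\xi(0)|>5.66\varepsilon$. It occurs within time $52$ if the initial point lies in $Q'=Q\cap\{|\xi|\ge0.13\}$. By (6), this applies to every excursion that starts in $\Sigma$.

Let $K$ be the set of points reached by solutions starting in $\Sigma$. It is forward invariant. It is also compact, since each of its points is reached within time $52$.

We claim that all solutions from some neighbourhood of $K$ enter $K$ by time $110$. Otherwise, a sequence of solutions that fail to do so converges on $[0,110]$ to a solution starting in $K$. The limit meets $\Sigma$ at some $t_1\in[1,53]$, with $|z(t_1)|<1.03$. It is then in the interior of $Q'$, either at $t_1$ if $\dot x(t_1)=0$, or just after $t_1$ otherwise. So the approximating solutions eventually visit $Q'$ before time $54$, and $\Sigma$ before time $110$. This is a contradiction.

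Let $\mathcal A$ be the union of the complete trajectories contained in $K$. By compactness of the solution family, $\mathcal A$ is compact and invariant and attracts $K$ uniformly. By the claim, it attracts a neighbourhood of $K$, and every solution tending to $\mathcal A$ enters $K$. Properties a) and b) follow. ∎

To obtain chaos, trajectories will be constructed that turn once or twice around each side, in any prescribed order. From here to the end of the section let $\varepsilon\le1/100$, and put

$$
I=[0.16,\,0.63],\qquad J=[-0.006,\,0.006].
$$

The points $w_1=\xi^+(0.16,0)$ and $w_2=\xi^+(0.63,0)$ satisfy

$$
|w_1|\approx0.66951,\quad\arg w_1\approx1.80126,\quad |w_2|\approx0.23758,\quad\arg w_2\approx2.27017 .
$$

For $(u,\eta)\in I\times J$, put $\phi=\pi-\arg\xi^-$ and $\ell=\log|\xi^-|+\gamma\phi$. Evaluating at the corners of the rectangle gives

$$
1<|\xi^-|<1.187,\qquad0.157<\phi<0.565,\qquad0.021<\ell<0.224. \tag{8}
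$$

The next lemma excludes premature switching.

**Lemma 3.** *Let $(s,\xi)$ solve (4) on $[0,T]$, with $T\ge2\pi$ and $|\mu|\le0.01$. Suppose that it starts at $(\eta-2k,\xi^+(u,\eta))$ and ends at $(-\eta',\xi^-(u',\eta'))$, where $(u,\eta),(u',\eta')\in I\times J$. Then $0<y<3$ and $|\xi|>0.17$ on $(0,T)$.*

*Proof.* Equation (4) gives

$$
|s(t)|\le0.0043+0.854e^{-\nu t}. \tag{9}
$$

With $\tau=T-t$, Lemma 1 gives

$$
|\xi(t)-e^{-p\tau}\xi^-(u',\eta')|\le0.057. \tag{10}
$$

Since $s\le k/100$, it follows that $y<3$. Lemma 1 also gives $|\xi|\ge|w_2|-0.006-0.057>0.17$. It remains to prove $y>0$, which is done on three intervals.

*The interval $0<t\le1.5$.* Put $y_0=1-2ke^{-\nu t}+\operatorname{Re}(w_1e^{pt})$. Then

$$
y=y_0+(u-0.16)e^{\gamma t}\sin t+\eta\,(e^{-\nu t}-e^{\gamma t}\cos t)+\int_0^tg(t-t')\mu(t')\,dt',
$$

where $g$ is the convolution of $\nu|p|^2e^{-\nu t}$ with $e^{\gamma t}\sin t$. The second term is nonnegative. The factor of $\eta$ vanishes at $0$ and has derivative at most $1.19$ in modulus. Also $|g(t)|\le0.63t^2$. Hence $y\ge\psi:=y_0-0.012t$. Direct evaluation gives

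$$
\psi(0)=0,\qquad\psi(0.5)>0.033,\qquad\psi(1)>0.009,\qquad\psi(1.5)>0.056 .
$$

Moreover $\ddot\psi\le-2k\nu^2e^{-\nu t}+|p|^2|w_1|e^{\gamma t}$, which is below $0.13$ on $[0,0.5]$ and below $0.58$ on $[0,1.5]$.

Now compare $\psi$ with its chords. On $(0,0.5]$ this gives $\psi\ge0.066t-0.065t(0.5-t)>0$. For $r=|t-1|\le0.5$ it gives

$$
\psi\ge0.009+0.048r-0.29r(0.5-r)>0,
$$

because this quadratic has negative discriminant.

*The interval $1.5\le t\le3$.* Lemma 1 with $N=1$, together with (9), gives

$$
y\ge0.995-0.854e^{-\nu t}-0.69e^{\gamma t}.
$$

The right side is concave and exceeds $0.03$ at both endpoints.

*The interval $3\le t<T$.* Here $|s|<0.038$. Let $\phi$ and $\xi^-$ refer to $(u',\eta')$. By (10),

$$
y\ge0.905-|\xi^-|e^{-\gamma\tau}\cos(\tau+\phi).
$$

This is positive for $\tau\ge\pi$, because $1.187q<0.89$. It is positive for $1\le\tau\le\pi$, because then $\cos(\tau+\phi)<0.41$. For $0\le\tau\le1$, the angle $\tau+\phi$ lies in $(0.157,\pi/2)$, and (4) gives

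$$
\dot y\le0.038\nu+0.057|p|-e^{-\gamma}\sin0.157<0 .
$$

Since $y(T)=0$, it follows that $y>0$ on this last piece too. ∎

**Theorem 2.** *If $\varepsilon\le1/100$, then $\mathcal A$ contains a compact invariant set $\Lambda$ on which solutions are unique. For every sequence $(n_j)\in\{1,2\}^{\mathbb Z}$, some trajectory in $\Lambda$ crosses $x=0$ transversally, with successive excursions of lengths*

$$
2\pi n_j\le T_j\le2\pi n_j+\pi/2. \tag{11}
$$

*The trajectory can be chosen periodic if the sequence is periodic. In the original time of (1), the topological entropy on $\Lambda$ exceeds $0.07$.*

*Proof.* The construction is a variant of the method of covering relations [13], with the accumulated disturbance as an additional unknown.

*Step 1: the covering inequalities.* Put $D_1=0.033$ and $D_2=0.044$. Take $n\in\{1,2\}$, $|d|\le D_n$ and $(u,\eta),(u',\eta')\in I\times J$, and put $v=\xi^+(u,\eta)+d$. Then $-0.203<\operatorname{Re}v<0$ and $\operatorname{Im}v>0.137$, so $\pi/2<\arg v<2.55$.

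Let $L(v)=\log|v|-\gamma\arg v$, and define

$$
T=(2n+1)\pi-\phi(u',\eta')-\arg v,\qquad F=L(v)-\ell(u',\eta')+(2n+1)\pi\gamma .
$$

By (8), $2\pi n<T<2\pi n+\pi/2$. Comparing moduli and arguments shows that $e^{pT}v=\xi^-(u',\eta')$ exactly when $F=0$.

If $|v-w|\le r$, then $\bigl||v|-|w|\bigr|\le r$ and $|\arg v-\arg w|\le\arcsin(r/|w|)$. Applying this with $r=D_n+0.006$ gives Table 2.

| $u$ | $n$ | $w$ | $L(v)$ | $F$ |
|---|---|---|---|---|
| $0.16$ | $1$ | $w_1$ | $>-0.633$ | $>-0.633-0.224+0.865>0$ |
| $0.16$ | $2$ | $w_1$ | $>-0.653$ | $>-0.653-0.224+1.442>0$ |
| $0.63$ | $1,2$ | $w_2$ | $<-1.434$ | $<-1.434-0.021+1.443<0$ |

*Table 2. Sign of $F$ at the ends of $I$.*

*Step 2: periodic sequences.* Let $(n_j)$ have an even period, doubling the period if necessary, and put $\sigma_j=(-1)^j$. Define $\mu_j(y)=\sigma_jb(\sigma_jy)-1$ on $(0,3)$, and $\mu_j=0$ elsewhere. First replace $\mu_j$ by a mollification, which is Lipschitz and satisfies $|\mu_j|\le\varepsilon$.

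The unknowns are $(u_j,\eta_j,d_j)\in I\times J\times\{|d|\le D_{n_j}\}$, indexed cyclically. Step 1, with $(u',\eta')=(u_{j+1},\eta_{j+1})$, defines $T_j$ and $F_j$. For each $j$, solve (4) with $\mu=\mu_j(y)$, starting from $(\eta_j-2k,\xi^+(u_j,\eta_j))$. Consider the continuous map

$$
u_j\mapsto\Pi_I(u_j+F_j),\qquad d_j\mapsto d(T_j),\qquad\eta_{j+1}\mapsto-s(T_j),
$$

where $\Pi_I$ is the projection onto $I$ and $d(\cdot)$ is the function of Lemma 1.

Lemma 1 with $N=3$ or $N=5$ gives $|d(T_j)|\le D_{n_j}$. Inequality (9) depends only on the initial point, and it gives $|s(T_j)|<0.006$. So the map sends a compact convex set into itself, and it has a fixed point by Brouwer's theorem.

By Table 2, no $u_j$ at the fixed point is an endpoint of $I$. Hence every $F_j$ vanishes, and the $j$th piece ends at $(-\eta_{j+1},\xi^-(u_{j+1},\eta_{j+1}))$.

Now let the mollification parameter tend to zero and pass to a subsequence. The limiting pieces satisfy the same endpoint relations. By Lemma 3 they stay in $0<y<3$, so they solve the true equation. By (5), they join into a periodic solution of (1).

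*Step 3: the invariant set.* Let $\Lambda$ be the union of all complete trajectories whose excursions have endpoints as in Lemma 3 and lengths as in (11). Compactness of the solution family and Lemma 3 show that $\Lambda$ is compact. Limits of the periodic solutions realize every sequence. The crossings have $|\dot x|>0.24$, $|z|<1.03$ and $|\xi^+|<0.68$. They are therefore transversal and lie in $\Sigma$, so $\Lambda\subset\mathcal A$.

*Step 4: uniqueness.* At a point of $\Lambda$ with $\dot x=\ddot x=0$, we have $y>0$ and $\xi=c(y-1)$. Since $|\xi|>0.17$, it follows that $|y-1|>\varepsilon$. The nearest-point control is locally constant at such a point, so the solution is locally unique.

At any other point, translate $x$ and, if necessary, reverse the signs of $x$ or $t$, so that $x$ increases from $0$. As functions of $x$, the quantities $V=\dot x^2/2$ and $W=\ddot x$ satisfy, almost everywhere,

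$$
V'=W,\qquad W'=\frac{G(x)+c_1W}{\sqrt{2V}}+c_2 .
$$

Here $G$ is a fixed bounded function, $c_1$ and $c_2$ are constants, and $V\ge C^{-1}x$ near $0$.

For two such solutions put $M(x)=\sup_{[0,x]}|W_1-W_2|$. Then $|V_1-V_2|\le xM(x)$, and hence $M(x)\le C'\int_0^xM(r)r^{-1/2}dr$. Gronwall's inequality gives $M=0$, and $t=\int dx/\sqrt{2V}$ is then determined too. Uniqueness and compactness give a continuous flow on $\Lambda$.

*Step 5: entropy.* The return map on $\Lambda\cap\{x=0\}$ factors continuously onto the full shift on two symbols. Lift the uniform Bernoulli measure to an invariant measure of the return map. The lift has entropy at least $\log2$. By (11), its mean return time is at most $3.5\pi/\omega$ in the original time.

By Abramov's formula [14], the entropy of the suspended measure is the entropy of the return map divided by the mean return time. Hence the topological entropy is at least $\omega\log2/(3.5\pi)>0.07$. ∎

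## 4. Multistable switching systems with nested symmetric equilibria

Consider first the four equilibria (2) of [1].

**Theorem 3.** *For $\delta\ge1$, system (1) with (2) has two symmetric self-excited chaotic attractors $\mathcal A_\pm$. For $\delta\ge25$ it has a third attractor $\mathcal A_0$, which is hidden and disjoint from them. For $\delta\ge50$, $\mathcal A_0$ is chaotic.*

*Proof.* If $\delta\ge1$ then $H\ge1$, so $(\pm H,\frac13)$ are $0$-gaps with disjoint windows. Theorems 1 and 2 give $\mathcal A_\pm$. Each equilibrium is an interior point of the corresponding set $Q$. By Theorem 1 b), all nearby points off its stable line lie in the basin, so $\mathcal A_\pm$ are self-excited.

The pair $(0,H)$ is an $\varepsilon$-gap with $\varepsilon=1/(2\delta+1)$. This gives $\mathcal A_0$ for $\delta\ge25$, and its horseshoe for $\delta\ge50$. Solutions starting near an equilibrium, or in $\mathcal A_\pm$, stay in a small window and never meet $x_1=0$. By Theorem 1 a), none of them tends to $\mathcal A_0$. ∎

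For $\delta=55$, Theorem 1 bounds the range of $x_1$ on $\mathcal A_0$ by $218.3$. The value $223.36$ reported in [1] presumably includes a transient.

The widening of the basins can now be quantified. Let $\Omega_0$ and $\Omega_\pm$ be the three basins. Let $Q_\delta$ be the set $Q$ of the gap $(0,H)$, in the original coordinates. Its volume is a constant times $H^3$.

**Theorem 4.** *There are constants $C_1,C_2>0$ such that the following hold for all $\delta\ge25$.*

*a) The basin $\Omega_0$ contains the cube $\max_i|x_i|\le H/4$. Its section by the plane $x_3=0$ has area between $C_1\delta^2$ and $C_2\delta^2$.*

*b) If $\delta\ge40$, then $\Omega_0$ contains the square $|x_1|,|x_2|\le10$, $x_3=0$.*

*c) The volumes satisfy*

$$
C_1\delta^{1/\lambda}\le\operatorname{vol}(Q_\delta\cap\Omega_\pm)\le\operatorname{vol}(Q_\delta\setminus\Omega_0)\le C_2\delta^{1/\lambda}.
$$

*Proof.* a) By (3), with $y=|x_1|/H$,

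$$
|\xi-c(y-1)|\le\frac{0.822|x_2|+0.525|x_3|}{H},\qquad
|z|\le\frac{|x_1|+0.164|x_2|+0.803|x_3|}{H}.
$$

On the cube this gives $|z|<1$ and $0.19<|\xi|<1.05$, so Theorem 1 b) applies.

Conversely, $|b|\le1+\varepsilon$ everywhere. Lemma 1, applied to $\zeta$, shows that solutions with $|\zeta(0)|>5.66(1+\varepsilon)$ are unbounded. Since $\zeta$ is a linear coordinate on the plane $x_3=0$, the upper bound on the area follows.

b) Here $H\ge27$, and the same inequalities give $|z|<1$ and $0.13<|\xi|<1.02$ on the square.

c) By symmetry, consider $x_1>0$. Let $x',z',\zeta'$ be the coordinates of the gap $(H,\frac13)$, so that

$$
x=1+\varepsilon x',\qquad z=1+\varepsilon z',\qquad\xi=\varepsilon\zeta',\qquad\varepsilon=1/(2\delta+1).
$$

The volume element in $(z',\zeta')$ does not depend on $\delta$. For $x_1>0$ the normalized control is $\operatorname{sgn}x'$.

*Upper bound.* From a point of $Q_\delta\setminus\Omega_0$ there starts a solution that does not meet $x_1=0$ at any positive time. By Lemmas 1 and 2, it satisfies $|\zeta'(t)|\le5.66$ for all $t\ge0$.

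While $|z'|\ge14$ we have $k|z'|>5.66$, so $x'$ has the sign $\sigma'$ of $z'$. During this time $z'-\sigma'$ is multiplied by $e^{-\nu t}$, and $\zeta'-\sigma'c$ by $e^{pt}$. Evaluating at the time when $|z'|=14$ gives

$$
|\zeta'(0)-\sigma'c|\le6.4\left(\frac{|z'(0)|-1}{13}\right)^{-\gamma/\nu}\qquad\text{if }|z'(0)|\ge14 .
$$

The points with $|z'(0)|<14$ occupy a bounded volume. Integrating the areas of the discs above over $|z'(0)|\le2.03/\varepsilon$ gives a volume $O(\varepsilon^{-(1-2\gamma/\nu)})$. The exponent is $1-2\gamma/\nu=(\lambda-2\alpha)/\lambda=1/\lambda$.

*Lower bound.* Take the points with

$$
z'=-1-r,\qquad1\le r\le1/\varepsilon,\qquad0<|\zeta'+c|\le\tfrac12(r/0.03)^{-\gamma/\nu}.
$$

They lie in $Q_\delta$, and their volume is of order $\varepsilon^{-1/\lambda}$. Follow the linear solution with control $-1$ until $z'=-1.03$. Throughout this time $|\zeta'+c|\le\frac12$. Hence $x'\le-\frac12$ and $x\ge1-1.5\varepsilon-k>0$, so this is the true solution. It arrives in the set $Q$ of the small gap with $\zeta'+c\ne0$, and Theorem 1 b) puts it in $\Omega_+$. The middle inequality in c) holds because the basins are disjoint. ∎

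In [1] the widening is measured by the fraction $f$ of the square in b) that is attracted to $\mathcal A_+$. The reported values grow from $0.1983$ at $\delta=1$ to $0.4894$ at $\delta=5$. Theorem 4 shows that this growth does not persist, since $f=0$ for every $\delta\ge40$. The self-excited basins do gain volume in $Q_\delta$, but only along thin tubes around the stable direction. The hidden basin fills the rest of $Q_\delta$, up to a set of the same order of volume.

Finally, the separation of equilibria can be repeated at any number of scales.

**Theorem 5.** *Let $n\in\mathbb N\cup\{\infty\}$, let $h_j>0$ satisfy $h_{j+1}\le h_j/101$, and let*

$$
E=\Big\{\sum_{j=1}^n\kappa_jh_j:\ \kappa_j=\pm1\Big\}.
$$

*For finite $n$, system (1) has $2^n$ equilibria and at least $2^n-1$ pairwise disjoint chaotic attractors. Of these, $2^{n-1}-1$ are hidden and $2^{n-1}$ are self-excited.*

*For $n=\infty$, it has infinitely many pairwise disjoint hidden chaotic attractors in a bounded region.*

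*Each of these attractors contains a horseshoe of entropy greater than $0.07$.*

*Proof.* A *centre of level $j$* is a number $m=\sum_{i<j}\kappa_ih_i$, and there are $2^{j-1}$ of them. Note that $\sum_{i>j}h_i\le h_j/100$.

The points of $E$ whose first $j-1$ signs are those of $m$ form a set symmetric about $m$. Its two halves lie within $h_j/100$ of $m\pm h_j$. Every other point of $E$ is at distance at least $1.98h_{j-1}>100h_j$ from $m$. Hence, for $0<|x_1-m|<3h_j$, the nearest point of $E$ lies in the half on the same side as $x_1$.

Thus $(m,h_j)$ is a $1/100$-gap, and Theorems 1 and 2 give a chaotic attractor $\mathcal A_m$. These attractors all lie in one bounded region, by the bounds on $z$ and $\xi$.

Let $m$ and $m'$ be distinct centres of levels $i\le j$. Then $|m-m'|\ge0.99h_{j-1}>3h_j$, so the window of $m'$ misses the plane $x_1=m$. Every trajectory in $\mathcal A_m$ meets that plane, so $\mathcal A_m\cap\mathcal A_{m'}=\emptyset$.

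Now let $m$ have level $i<n$. Any equilibrium has $|y-1|\le0.01$ and $\xi=c(y-1)$ in the coordinates of some gap of level $i+1$. It is therefore an interior point of the set $Q$ of that gap. Solutions from nearby points stay in the window of that gap and never meet $x_1=m$. By Theorem 1 a), $\mathcal A_m$ is hidden.

For finite $n$, the gaps of level $n$ are $0$-gaps, and their attractors are self-excited as in Theorem 3. ∎

## 5. Concluding remarks

The bistability and tristability observed in [1] have been proved for explicit ranges of $\delta$. They are the first levels of a hierarchy in which every dominant gap carries its own chaotic attractor. The mechanism is the inequality $k<1/2$, which keeps trajectories of one scale away from the attractors of the next. The same estimates determine how the basins widen, and show that for large $\delta$ the hidden basin dominates.

The thresholds $25$, $40$ and $50$ are sufficient and are not claimed to be optimal. The numbers of attractors are lower bounds. Chaos is established as positive topological entropy, so stable periodic orbits inside an attractor are not excluded. Each attractor also contains the Filippov stationary point $(m,0,0)$ of its own commutation plane, so it is hidden only with respect to the true equilibria. It remains open whether almost every trajectory in these basins is chaotic, and at which value of $\delta$ the hidden attractor first appears.
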